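# Minimal succinct automata without generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zetzsche, van Heerdt, Sammartino and Silva proved that a language with a minimal bialgebra and a size-minimal generator has a minimal α-closed succinct automaton. We give a short proof that uses no generators. Every bialgebra is already an α-closed automaton, one that makes no use of its side-effects, and the theorem follows by taking a smallest closed automaton with the same set of behaviours. The proof works for both sets and nominal sets. Over sets, the automaton of the original proof is a valid choice. Over nominal sets, we show that it can fail to be minimal, so the new proof also repairs that case.

## 1. Previous work and what is new

Myers, Adámek, Milius and Urbat [2] gave a uniform construction of the canonical residual automaton, the átomaton, the distromaton and the minimal xor automaton, together with minimality results. Zetzsche, van Heerdt, Sammartino and Silva [1, Theorem 32] generalised parts of [2, Theorem 4.8] to an arbitrary functor and two monads, on sets or nominal sets. That is the theorem proved here.

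The proof in [1] rests on four intermediate results:

- A generator of a bialgebra yields an equivalent succinct automaton (Proposition 14). This goes back to Arbib and Manes [3]; see also [4, Proposition 3.4].
- Bialgebras can be transported from one monad to the other (Lemma 20).
- The two determinisations of an automaton are related by a bialgebra homomorphism (Proposition 29).
- Automata built from generators are closed (Lemma 31). This uses Proposition 14 twice and the uniqueness of image factorisations.

The proof then bounds the size of a competing automaton by turning it back into a generator. The account in Zetzsche's thesis [5, §4.6] also goes through generators. I know of no other proof of the general theorem.

**The new proof** (Section 3) needs neither translation between automata and generators. It uses bialgebras for only one monad, and it treats images as plain subsets. Viewing a deterministic automaton as one with trivial side-effects is standard [1, Corollary 11], and corresponds to letting an algebra generate itself [4, Lemma 3.2]. The new observation is that this trivial case suffices for the whole theorem.

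Sections 2 and 3 are self-contained. Two complements follow, on which the proof does not depend.

- Section 4 recovers the explicit automaton of [1] over sets, and over nominal sets for the powerset monad. This covers all the examples in [1].
- Section 5 gives a **counterexample to the original argument** over nominal sets. The automaton constructed in [1] has infinitely many orbits, although one state suffices.

## 2. Definitions and statement

We work in the category of sets, or in the category of nominal sets and equivariant maps, and we assume the axiom of choice. A *point* of $X$ is a morphism $1\to X$. We omit subscripts of natural transformations when the types determine them.

The *size* $|X|$ may be the cardinality of $X$, its number of orbits, or any other ordinal-valued measure.

**Behaviours.** Let $F$ be an endofunctor with a final coalgebra $(\Omega,\omega)$. For an $F$-coalgebra $Z$, let $o_Z\colon Z\to\Omega$ be the unique coalgebra morphism, called obs in [1], and put
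$$B(Z)=\operatorname{im}o_Z\subseteq\Omega .$$
A coalgebra with point $z_0$ *accepts* $o_Z(z_0)$. For every coalgebra morphism $f\colon Z\to Z'$, finality gives
$$o_{Z'}\circ f=o_Z,\quad\text{so } B(Z)\subseteq B(Z'),\text{ with equality if } f \text{ is onto.}\tag{1}$$

**The two monads.** Let $S$ and $T$ be monads with distributive laws over $F$. Thus for $U\in\{S,T\}$ we have a natural transformation $\lambda^U\colon UF\Rightarrow FU$ with
$$\lambda^U\circ\eta^U=F\eta^U,\qquad \lambda^U\circ\mu^U=F\mu^U\circ\lambda^U\circ U\lambda^U .$$
Let $\alpha\colon T\Rightarrow S$ be a *distributive law homomorphism*, that is, a natural transformation with
$$\alpha\circ\eta^T=\eta^S,\qquad \alpha\circ\mu^T=\mu^S\circ\alpha\circ T\alpha,\qquad \lambda^S\circ\alpha=F\alpha\circ\lambda^T .$$

**Bialgebras.** A *bialgebra* $(N,h,k)$ consists of an Eilenberg–Moore algebra $h\colon SN\to N$ and a coalgebra $k\colon N\to FN$ with $k\circ h=Fh\circ\lambda^S\circ Sk$. This equation says exactly that
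$$h\colon (SN,\ \lambda^S\circ Sk)\to(N,k)\quad\text{is a coalgebra morphism.}\tag{2}$$

**Automata.** An *automaton* (a pointed $T$-succinct automaton in [1]) is a triple $\mathcal Y=(Y,c,y_0)$, where $c\colon Y\to FTY$ and $y_0$ is a point of $TY$. Its two *determinisations* are the coalgebras $(TY,c_T)$ and $(SY,c_S)$ given by
$$c_T=F\mu^T\circ\lambda^T\circ Tc,\qquad c_S=F\mu^S\circ\lambda^S\circ Sc',\qquad\text{where } c'=F\alpha\circ c .$$
The automaton *accepts* $o_{TY}(y_0)$.

As usual for the generalised powerset construction [6], $(SY,\mu^S,c_S)$ is a bialgebra. Indeed, omitting the superscript $S$,
$$c_S\circ\mu=F\mu\circ\lambda\circ\mu\circ SSc'=F(\mu\circ S\mu)\circ\lambda\circ S\lambda\circ SSc'=F\mu\circ\lambda\circ Sc_S .$$
The first step is naturality of $\mu$. The second uses the distributive law and associativity of $\mu$. The third is naturality of $\lambda$.

**Closedness.** The diagram defining α-closedness [1, Definition 30] asks for an isomorphism $B(TY)\to B(SY)$ that commutes with the inclusions into $\Omega$ and carries $o_{TY}$ to $o_{SY}\circ\alpha$. So $\mathcal Y$ is *closed* precisely when
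$$B(TY)=B(SY)\qquad\text{and}\qquad o_{TY}=o_{SY}\circ\alpha_Y.\tag{3}$$
The second equation in fact always holds. We check this in Section 4, but the proof does not need it.

**Minimal bialgebras.** The only property we use of a minimal pointed bialgebra $M$ accepting $L$ is
$$B(M)\subseteq B(N)\quad\text{for every pointed bialgebra } N \text{ accepting } L.\tag{Min}$$
For deterministic automata, [1] defines minimality by requiring that $o_M$ is injective and that every state is reached by an element of $S(A^*)$. Lemma 3 derives (Min) from this definition. For general $F$, [1] gives no separate definition, and its proof invokes minimality as an embedding of $M$ into $B(N)$, which gives (Min) directly. The appendix also derives (Min) from the usual definition by absence of proper pointed sub-bialgebras.

**Theorem 1** ([1, Theorem 32]). *Suppose $L\in\Omega$ is accepted by a minimal pointed bialgebra $M$. Then there is a closed automaton $\mathcal X$ accepting $L$ such that, for every closed automaton $\mathcal Y$ accepting $L$:*

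1. *$B(TX)\subseteq B(TY)$;*
2. *if $B(TX)=B(TY)$, then $|X|\le|Y|$.*

*Here $X$ and $Y$ are the carriers of $\mathcal X$ and $\mathcal Y$.*

The statement in [1] also assumes that the $T$-algebra $(M,h\circ\alpha)$ has a size-minimal generator. We do not use that hypothesis.

## 3. The proof

**Lemma 2.** *The sets $B(TY)$, for closed automata $\mathcal Y$ accepting $L$, are exactly the sets $B(N)$, for pointed bialgebras $N$ accepting $L$.*

*Proof.* Given a closed automaton $\mathcal Y$ accepting $L$, take the bialgebra $SY$ with point $\alpha(y_0)$. By (3), it accepts $L$ and $B(SY)=B(TY)$.

Conversely, given $(N,h,k)$ accepting $L$ from $n_0$, take the automaton
$$(N,\ c=F\eta^T\circ k,\ \eta^T(n_0)).$$
Then $c'=F\eta^S\circ k$. For both $U=T$ and $U=S$, naturality of $\lambda^U$ gives
$$c_U=F(\mu^U\circ U\eta^U)\circ\lambda^U\circ Uk=\lambda^U\circ Uk .$$
Hence both maps in
$$TN\xrightarrow{\ \alpha\ }SN\xrightarrow{\ h\ }N$$
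are coalgebra morphisms. For $h$ this is (2). For $\alpha$ we have
$$\lambda^S\circ Sk\circ\alpha=\lambda^S\circ\alpha\circ Tk=F\alpha\circ\lambda^T\circ Tk .$$
Since $h\circ\alpha\circ\eta^T=h\circ\eta^S=\mathrm{id}$, both $h$ and $h\circ\alpha$ are onto, and $h\circ\alpha$ sends $\eta^T(n_0)$ to $n_0$. By (1), the automaton accepts $L$, satisfies $o_{TN}=o_{SN}\circ\alpha$, and has $B(TN)=B(SN)=B(N)$. In particular it is closed. ∎

*Proof of Theorem 1.* By Lemma 2, some closed automaton $\mathcal X$ accepting $L$ has $B(TX)=B(M)$. Choose one with $|X|$ least. Part 2 holds by this choice. Part 1 follows from Lemma 2 and (Min). ∎

It remains to check that the definition of minimality by words gives (Min). Let $F=O\times(-)^A$, so that $\Omega=O^{A^*}$. For a pointed bialgebra $N$, let $r_N\colon A^*\to N$ send each word to the state it reaches.

**Lemma 3.** *If $M$ accepts $L$ and $h_M\circ Sr_M\colon S(A^*)\to M$ is onto, then $M$ satisfies* (Min).

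*Proof.* Make $A^*$ a coalgebra by $z(w)=(L(w),\,a\mapsto wa)$. If $N$ accepts $L$, then $r_N$ is a coalgebra morphism. By naturality of $\lambda^S$ and (2), so is
$$h_N\circ Sr_N\colon (S(A^*),\ \lambda^S\circ Sz)\to N .$$
Applying (1) to $M$ and to $N$ gives $B(M)=B(S(A^*))\subseteq B(N)$. ∎

This completes the proof. Lemma 2 also shows that the hypothesis is necessary: if a closed automaton $\mathcal X$ accepting $L$ satisfies part 1, then the bialgebra $SX$ satisfies (Min).

## 4. Complement: the explicit automaton

The applications in [1] use a particular choice of $\mathcal X$. We show that this choice remains available.

A *generator* of $(M,h\circ\alpha)$ is a triple $(G,i,d)$ of an object $G$ and morphisms $i\colon G\to M$ and $d\colon M\to TG$ with $h\circ\alpha\circ Ti\circ d=\mathrm{id}$. The associated automaton, following [1, 3], is
$$\mathcal G=(G,\ Fd\circ k\circ i,\ d(m_0)),$$
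where $m_0$ is the point of $M$.

We need two standard identities. First, every automaton satisfies
$$o_{TY}=o_{SY}\circ\alpha_Y,\tag{4}$$
because $\alpha_Y$ is a coalgebra morphism:
$$c_S\circ\alpha=F\mu^S\circ\lambda^S\circ\alpha\circ TF\alpha\circ Tc=F(\mu^S\circ\alpha\circ T\alpha)\circ\lambda^T\circ Tc=F\alpha\circ c_T .$$
Second, as in [7], let $\theta$ be the coalgebra morphism $(S\Omega,\lambda^S\circ S\omega)\to\Omega$. Every bialgebra $N$ satisfies
$$o_N\circ h_N=\theta\circ So_N,\tag{5}$$
because both sides are coalgebra morphisms $(SN,\lambda^S\circ Sk_N)\to\Omega$.

**Proposition 4.** *Let $(M,h,k)$ be a bialgebra accepting $L$ from $m_0$, with $o_M$ injective.*

*(a) For every generator, $\mathcal G$ is closed, accepts $L$, and has $B(TG)=B(M)$.*

*(b) Suppose we work over sets, or that $T$ is the nominal powerset monad. If an automaton $\mathcal Y$ has $B(TY)=B(M)$, then $Y$ carries a generator.*

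*Consequently, in the cases covered by (b), the automaton of any size-minimal generator of a minimal $M$ can serve as $\mathcal X$ in Theorem 1.*

*Proof.* (a) Put $e=h\circ Si\colon SG\to M$. Then $e\circ\mu^S=h\circ Se$ and $e\circ\alpha\circ d=\mathrm{id}$. Therefore
$$Fe\circ c_S=Fh\circ\lambda^S\circ S\big(F(e\circ\alpha\circ d)\circ k\circ i\big)=Fh\circ\lambda^S\circ Sk\circ Si=k\circ e .$$
So $\alpha\colon TG\to SG$ and $e\colon SG\to M$ are coalgebra morphisms whose composite has the right inverse $d$. The claims follow from (1), as in Lemma 2.

(b) Define $i\colon Y\to M$ by $o_M\circ i=o_{TY}\circ\eta^T$. By (4), this map equals $o_{SY}\circ\eta^S$. Applying (5) to $M$ and to $SY$ gives
$$o_M\circ h\circ Si=\theta\circ So_{SY}\circ S\eta^S=o_{SY}\circ\mu^S\circ S\eta^S=o_{SY}.$$
Put $g=h\circ\alpha\circ Ti=h\circ Si\circ\alpha$. Then $o_M\circ g=o_{TY}$ by (4). Since $B(TY)=B(M)$ and $o_M$ is injective, $g$ is onto.

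Over sets, let $d$ be any section of $g$. For the nominal powerset monad, take the equivariant map $d(m)=\bigcup g^{-1}(m)$. As $g$ is a $T$-algebra morphism, $g(d(m))=(h\circ\alpha)(\{m\})=m$. ∎

## 5. Complement: generators can fail over nominal sets

The proof in [1] infers from a surjective homomorphism $TY\to M$ that $Y$ carries a generator. This requires a section, and an equivariant surjection need not have an equivariant section. The following example shows that the automaton chosen in that proof can be the wrong one.

**Proposition 5.** *Over nominal sets there is an instance of the hypotheses of [1, Theorem 32] in which:*

- *a closed one-state automaton $\mathcal Y$ accepts $L$ and has $B(TY)=B(M)$;*
- *every generator of $M$ has infinitely many orbits.*

*Hence no automaton built from a generator satisfies part 2 of Theorem 1, whether size means cardinality or number of orbits.*

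*Proof.* Let $\mathbb A$ be the countably infinite set of atoms and $O$ the nominal set of its finite subsets. Write $\bar w\in O$ for the set of letters of a word $w$. Take $F=O\times(-)^{\mathbb A}$ and $L(w)=\bar w$.

Let $S=T=\mathbb A^*\times(-)$ be the writer monad, with $\eta(x)=(\varepsilon,x)$ and $\mu(v,(w,x))=(vw,x)$. Let $\alpha$ be the identity, so that every automaton is closed. Use the distributive law
$$\lambda(w,(b,f))=\big(\bar w\cup b,\ a\mapsto(w,f(a))\big).$$
Its two axioms follow from $\bar\varepsilon=\emptyset$ and $\overline{vw}=\bar v\cup\bar w$.

Let $M=O$, with point $\emptyset$ and
$$h(w,b)=\bar w\cup b,\qquad k(b)=\big(b,\ a\mapsto b\cup\{a\}\big).$$
The map $h$ is a monoid action, and both sides of the bialgebra equation send $(w,b)$ to $(\bar w\cup b,\ a\mapsto\bar w\cup b\cup\{a\})$. We have $o_M(b)(u)=b\cup\bar u$. Thus $M$ accepts $L$ and $o_M$ is injective. Every state is reached by a word, so $M$ is minimal.

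Now take $Y=\{*\}$, with point $(\varepsilon,*)$ and
$$c(*)=\big(\emptyset,\ a\mapsto(a,*)\big).$$
Identifying $TY$ with $\mathbb A^*$, we get $c_T(w)=(\bar w,\ a\mapsto wa)$. Hence $o_{TY}(w)=o_M(\bar w)$. This automaton accepts $L$ and has $B(TY)=B(M)$.

Let $(G,i,d)$ be any generator. Take $b\in O$ with at least two elements, and write $d(b)=(w,x)$. Since $d$ is equivariant, every permutation preserving $b$ fixes $w$, and so fixes each letter of $w$. But every atom is moved by some transposition preserving $b$: swap it with another atom inside $b$, or with another atom outside $b$. Therefore $w=\varepsilon$, and
$$b=h(\varepsilon,i(x))=i(x).$$
So the image of $i$ contains sets of every finite cardinality at least two. These lie in different orbits, and hence $G$ has infinitely many orbits.

Finally, $(M,\mathrm{id},\eta)$ is a countable generator, so it is size-minimal under both measures. Thus the hypotheses of [1, Theorem 32] hold. The last assertion follows from Proposition 4(a). ∎

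**Remark on size.** One might try to read $|X|\le|Y|$ as "there is an equivariant injection $X\to Y$". Under that reading the theorem itself is false, so no proof can cover it.

To see this, keep $F$, $L$ and the coalgebra $M$ above, and take $S=T=\mathrm{Id}$. The generator $(M,\mathrm{id},\mathrm{id})$ embeds into every generator via $d$, so the hypotheses hold. Both $M$ and the word coalgebra $\mathbb A^*$ are closed automata accepting $L$ with behaviour set $B(M)$. An automaton $\mathcal X$ as in the theorem would have $B(X)=B(M)$, and $X$ would embed into both.

Equivariant injections preserve stabilisers. By the transposition argument, no finite set of two or more atoms has the same stabiliser as a word. Hence $X$ embeds into the sets of at most one atom, and so has at most two orbits. It therefore cannot map onto $B(M)$, which has infinitely many.

## Appendix: minimality for a general functor

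The usual general notion of reachability is the absence of proper pointed subobjects [8]. We check that it also gives (Min). We assume here that $S$ preserves surjections. This is automatic over sets. Over nominal sets it is the standard condition under which images of algebra morphisms are algebras [9], a property used throughout [1, §6].

**Lemma 6.** *Suppose $S$ preserves surjections. If $M$ accepts $L$, $o_M$ is injective, and $M$ has no proper pointed sub-bialgebra, then $M$ satisfies* (Min).

*Proof.* Let $N$ be a pointed bialgebra accepting $L$. Put $P=o_M^{-1}(B(N))$, with inclusion $\iota\colon P\to M$. Then $m_0\in P$, so it suffices to show that $P$ is a sub-bialgebra.

Let $Z=\{(m,n)\in M\times N: o_M(m)=o_N(n)\}$, with projections $\pi\colon Z\to P$ and $\rho\colon Z\to N$. The map $\pi$ is onto. By (5),
$$o_M\circ h_M\circ S\iota\circ S\pi=o_N\circ h_N\circ S\rho .$$
Since $S\pi$ is onto, $h_M\circ S\iota$ takes values in $P$.

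For the coalgebra structure we adapt Trnková's retraction argument for intersections [10]. Let $p\colon\Omega\to M$ invert $o_M$ on $B(M)$ and take the value $m_0$ elsewhere. This map is equivariant in the nominal case, and $p\circ o_N$ factors through $\iota$. Moreover,
$$k_M\circ\iota\circ\pi=Fp\circ\omega\circ o_M\circ\iota\circ\pi=Fp\circ\omega\circ o_N\circ\rho=F(p\circ o_N)\circ k_N\circ\rho .$$
So $k_M\circ\iota$ takes values in the image of $F\iota$.

The inclusion $\iota$ has a retraction, sending $M\setminus P$ to $m_0$, so $F\iota$ is injective. Both structure maps therefore restrict to $P$, and the laws are inherited because $\iota$ and $F\iota$ are injective. Hence $P=M$. ∎

## References

1. S. Zetzsche, G. van Heerdt, M. Sammartino, A. Silva. *Canonical automata via distributive law homomorphisms.* MFPS 2021, EPTCS 351, 296–313. Extended version: arXiv:2104.13421.
2. R. S. R. Myers, J. Adámek, S. Milius, H. Urbat. *Coalgebraic constructions of canonical nondeterministic automata.* Theoretical Computer Science 604 (2015), 81–101.
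3. M. A. Arbib, E. G. Manes. *Fuzzy machines in a category.* Bulletin of the Australian Mathematical Society 13 (1975), 169–210.
4. G. van Heerdt, J. Moerman, M. Sammartino, A. Silva. *A (co)algebraic theory of succinct automata.* 2019. arXiv:1905.05519.
5. S. Zetzsche. *Canonical Algebraic Generators in Automata Learning.* PhD thesis, University College London, 2023. arXiv:2308.04222.
6. A. Silva, F. Bonchi, M. Bonsangue, J. Rutten. *Generalizing determinization from automata to coalgebras.* Logical Methods in Computer Science 9(1), 2013. arXiv:1302.1046.
7. D. Turi, G. Plotkin. *Towards a mathematical operational semantics.* LICS 1997, 280–291.
8. J. Adámek, S. Milius, L. S. Moss, L. Sousa. *Well-pointed coalgebras.* Logical Methods in Computer Science 9(3), 2013. arXiv:1305.0576.
9. T. Wißmann. *Minimality notions via factorization systems.* CALCO 2021, LIPIcs 211, article 24. arXiv:2106.07233.
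10. V. Trnková. *Some properties of set functors.* Commentationes Mathematicae Universitatis Carolinae 10 (1969), 323–352.
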